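\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ib}{\int_{\partial\Omega}}

\begin{document}
\title{The Klein-Gordon-Maxwell system in a bounded domain\\ with Neumann data of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study electrostatic standing waves of the Klein-Gordon-Maxwell system in a
bounded domain, when the matter field vanishes on the boundary and the normal
derivative of the potential is prescribed. For the unperturbed system we decide
the existence of nontrivial solutions for every boundary datum. A nonzero flux
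always gives infinitely many solutions. For zero flux, nontrivial solutions exist
exactly above an explicit spectral threshold, and their number obeys a lower bound
of Weyl type. The positive solution is unique. With an odd superlinear
perturbation, we obtain infinitely many solutions with no condition on the datum.

\textbf{Mathematics Subject Classification 2020:} 35J50, 35J57, 35Q60
\end{abstract}

\section{Introduction}

The Klein-Gordon-Maxwell system describes a scalar field $\Psi$, of mass $m>0$ and
charge $q$, which interacts with the electromagnetic field that it generates. In
terms of the gauge potentials $(\mathbf{A},\phi)$, its Lagrangian density is
\[
\frac12\left(|(\partial_t+iq\phi)\Psi|^2-|(\nabla-iq\mathbf{A})\Psi|^2-m^2|\Psi|^2\right)
+\frac1{8\pi}\left(|\nabla\phi+\partial_t\mathbf{A}|^2-|\nabla\times\mathbf{A}|^2\right).
\]
Electrostatic standing waves correspond to the choice
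\[
\Psi=(4\pi)^{-1/2}u(x)e^{-i\omega t},\qquad \phi=\phi(x),\qquad \mathbf{A}=\mathbf{0},
\]
with $u$ real, and the field equations then read
\begin{equation}\label{freq}
\left\{
\begin{array}{l}
-\Delta u-(q\phi-\omega)^2u+m^2u=0,\\
\Delta\phi=q(q\phi-\omega)u^2 .
\end{array}\right.
\end{equation}
Following d'Avenia, Pisani and Siciliano \cite{DPS1}, we pose them in a smooth,
bounded, connected open set $\Omega\subset\R^3$, with
\begin{equation}\label{bc}
u=0,\qquad \frac{\partial\phi}{\partial\mathbf{n}}=h\qquad\textrm{on }\partial\Omega,
\end{equation}
where $h\in H^{1/2}(\partial\Omega)$. Solutions are weak solutions in
$H^1_0(\Omega)\times H^1(\Omega)$, and they are \emph{nontrivial} if $u\neq0$. When
$q$ is a nonzero constant, a translation of $\phi$ removes the frequency and leaves
\begin{equation}\label{lin}
\left\{
\begin{array}{ll}
-\Delta u-q^2\phi^2u+m^2u=0&\textrm{in }\Omega,\\
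\Delta\phi=q^2\phi u^2&\textrm{in }\Omega .
\end{array}\right.
\end{equation}
This is the physical case. As in \cite{LP1,LP2}, however, we allow any coupling
coefficient $q\in L^6(\Omega)\setminus\{0\}$.

The datum enters our statements through the flux
\[
Q=\ib h\,d\sigma
\]
and through the function $\chi\in H^2(\Omega)\subset C(\bar\Omega)$ determined by
\[
\Delta\chi=\frac{Q}{|\Omega|}\ \textrm{ in }\Omega,\qquad
\frac{\partial\chi}{\partial\mathbf{n}}=h\ \textrm{ on }\partial\Omega,\qquad \io\chi\,dx=0 .
\]
Trivial solutions occur only for $Q=0$, and they are the pairs $(0,\chi+c)$, $c\in\R$.

By \cite[Theorem 1.1]{DPS1}, for \emph{small} $h$ the condition $Q\ne0$ is necessary
and sufficient for a nontrivial solution to exist. We shall see that it is always
sufficient, but not always necessary. For $0\le w\in L^{3/2}(\Omega)$ and $k\ge1$ let
\[
\sigma_k(w)=\max_{\substack{V\subset H^1_0(\Omega)\\ \dim V=k}}\ \min_{v\in V\setminus\{0\}}
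\frac{\io wv^2\,dx}{\io(|\nabla v|^2+m^2v^2)\,dx},
\]
and set
\[
\nu_k(h)=\min_{c\in\R}\sigma_k\left(q^2(\chi+c)^2\right).
\]
Thus $\nu_k(h)>1$ means that, for every $c$, the Dirichlet operator
$-\Delta+m^2-q^2(\chi+c)^2$ has at least $k$ negative eigenvalues.

\begin{theorem}\label{thlin}
Let $h\in H^{1/2}(\partial\Omega)$ be arbitrary. Problem (\ref{lin})-(\ref{bc}) has a
nontrivial solution if and only if
\[
Q\neq0\qquad\textrm{or}\qquad\nu_1(h)>1 .
\]
In this case exactly one nontrivial solution has $u\ge0$. It is positive and has the
least energy. Moreover:
\begin{enumerate}
\item[a)] if $Q\ne0$, there is a sequence of solutions $(u_i,\phi_i)$ with
$\|\nabla u_i\|_2\to+\infty$;
\item[b)] if $Q=0$, the components $u$ of the solutions form a compact subset of
$H_0^1(\Omega)$, and there are at least $k$ pairs $(\pm u,\phi)$ of nontrivial
solutions whenever $\nu_k(h)>1$.
\end{enumerate}
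\end{theorem}

So a field with zero flux sustains a matter field as soon as it is strong enough.

\begin{corollary}\label{ray}
Let $h\ne0$ and $Q=0$. Then $t_k=\nu_k(h)^{-1/2}$ is finite for every $k$, and
\[
\lim_{k\to\infty}\frac{k}{t_k^3}=\frac1{6\pi^2}\min_{c\in\R}\io|q|^3|\chi+c|^3\,dx>0 .
\]
With datum $th$, problem (\ref{lin})-(\ref{bc}) has only trivial solutions for
$|t|\le t_1$, and at least $k$ pairs of nontrivial solutions for $|t|>t_k$.
\end{corollary}

For example, let $q$ be constant, $\Omega$ a ball centred at $0$ and $h=\mathbf{n}_3$,
which corresponds to a uniform field. Then $\chi=x_3$, the function
$c\mapsto\sigma_1(q^2(x_3+c)^2)$ is convex and even, and $t_1=\sigma_1(q^2x_3^2)^{-1/2}$.

If $q$ is not constant, the frequency cannot be removed. For nonzero flux we can still
treat all frequencies. Let $Z=\{q=0\}$.

\begin{theorem}\label{thfreq}
Let $Q\ne0$. For every $\omega\in\R$, problem (\ref{freq})-(\ref{bc}) has a sequence of
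solutions with $\|\nabla u_i\|_2\to+\infty$. A solution with $u\ge0$ exists if and only if
$\omega^2\sigma_1(\mathbf{1}_Z)<1$, and then it is unique.
\end{theorem}

We turn to the perturbed system
\begin{equation}\label{nonlin}
\left\{
\begin{array}{ll}
-\Delta u-q^2\phi^2u+m^2u=g(x,u)&\textrm{in }\Omega,\\
\Delta\phi=q^2\phi u^2&\textrm{in }\Omega .
\end{array}\right.
\end{equation}
Here $g\in C(\bar\Omega\times\R)$, $G(x,t)=\int_0^tg(x,\tau)\,d\tau$, and the
hypotheses are those of \cite{DPS1}:
\begin{description}
\item[(g1)] $|g(x,t)|\le C(1+|t|^{p-1})$ for some $p\in(2,6)$;
\item[(g2)] $g(x,t)/t\to0$ as $t\to0$, uniformly in $x$;
\item[(g3)] $0<sG(x,t)\le tg(x,t)$ for all $x$ and all large $|t|$, with some $s\in(2,p]$.
\end{description}

\begin{theorem}\label{main}
Under (g1)--(g3), the following hold for problem (\ref{nonlin})-(\ref{bc}).
\begin{enumerate}
\item[a)] If $Q=0$ and $\nu_k(h)\neq1$ for every $k$, there is a nontrivial solution.
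\item[b)] For every $R>0$ and $n\in\mathbf{N}$ there is $\varepsilon>0$ such that there are
at least $n$ nontrivial solutions whenever $\|h\|_{H^{1/2}(\partial\Omega)}\le R$ and
$0<|Q|<\varepsilon$.
\item[c)] If $g$ is odd, or more generally if $G(x,t)-G(x,-t)$ is bounded, then for
every $h\in H^{1/2}(\partial\Omega)$ there is a sequence of solutions $(u_i,\phi_i)$
with $\|\nabla u_i\|_2\to+\infty$.
\item[d)] In c), $\{\phi_i\}$ can be taken bounded in $H^1(\Omega)\cap L^\infty(\Omega)$
if $Q=0$. The same is true for $Q\neq0$ provided that $q\ne0$ a.e., $g$ is odd, $s=p$,
and $\partial_tg$ is continuous with $|\partial_tg|\le C(1+|t|^{p-2})$.
\end{enumerate}
\end{theorem}

In particular, for constant $q$ and $g=|t|^{p-2}t$, $2<p<6$, the whole conclusion of
\cite[Theorem 1.3 b)]{DPS1} holds without the assumption $Q=0$ made there. Part a) of
that theorem concerns small data, for which $\nu_1(h)<1$. On each line
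$\{th\}$ with zero flux, our part a) omits only the discrete set of points $t=\pm t_k$.

\begin{remark}
If $G(x,t)-G(x,-t)$ is unbounded, we do not settle existence for (\ref{nonlin}) at these
exceptional points, nor for large flux. Lack of symmetry is a classical difficulty
already for one equation; see \cite{BB,St,BL} and the recent preprint \cite{LL}.
\end{remark}

The closest earlier results, after \cite{DPS1}, are the following. For $Q\ne0$,
infinitely many solutions of (\ref{lin})-(\ref{bc}) were found in \cite{DPS3} when
$q\neq0$ a.e., and by Lazzo and Pisani \cite{LP1} for every
$q\in L^6(\Omega)\setminus\{0\}$. In \cite{LP2} the latter authors treat (\ref{freq}) for
$|\omega|\le m/\sqrt2$, and for $|\omega|\le m$ if $|q|$ is bounded away from zero outside
$Z$. The papers \cite{LP1,LP2} also prove nonexistence for $Q=0$. All these theorems
require small data. Other boundary conditions are considered in \cite{DPS2}.

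We use the reduction method of Benci and Fortunato \cite{BF1,BF2}, in the form given in
\cite{DPS1,LP1}. The reduced functional is the physical energy, so it is coercive for
every $h$; this observation is enough for Theorem \ref{thlin} a). For zero flux its
leading term at the origin is a maximum of quadratic forms, one for each trivial
solution, and Lemma \ref{cone} finds the topology of the cone where they are all
negative. For nonzero flux the functional is infinite at the origin, so the
$\mathbf{Z}_2$-Mountain Pass Theorem does not apply to (\ref{nonlin}). We use a minimax
over annuli instead. The origin of the other tools is indicated where they are used.

\section{Functional setting}

We give $H=H^1_0(\Omega)$ the scalar product $(u,v)=\io(\nabla u\nabla v+m^2uv)\,dx$,
with norm $\|\cdot\|$ and open balls $B_\rho$ centred at $0$. The $L^r$ norm is
$\|\cdot\|_r$, and $\bar\psi$ is the mean value of $\psi$ on $\Omega$. The map
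$u\mapsto qu$ is compact from $H$ to $L^3(\Omega)$, as one sees by approximating $q$ in
$L^6(\Omega)$ with bounded functions. We set
\[
N=\{u\in H: qu=0\},\qquad \Lambda=H\setminus N .
\]

The numbers $\sigma_k(w)$ are the eigenvalues of the compact operator $K_w$ defined by
$(K_wu,v)=\io wuv\,dx$. They are monotone, positively homogeneous and Lipschitz
continuous in $w\in L^{3/2}(\Omega)$. Hence the minimum defining $\nu_k(h)$ is attained
in $|c|\le\|\chi\|_\infty$. We recall the Cwikel-Lieb-Rozenblum inequality and the Weyl
formula (see \cite{BS}):
\begin{equation}\label{weyl}
k\,\sigma_k(w)^{3/2}\le C\io w^{3/2}dx,\qquad
\lim_{k\to\infty} k\,\sigma_k(w)^{3/2}=\frac1{6\pi^2}\io w^{3/2}dx .
\end{equation}
In particular all $\sigma_k(w)$ are positive if $w\ne0$, and $N$ has infinite codimension.

\begin{lemma}\label{first}
If $w\ne0$, then $\sigma_1(w)$ is simple and has an a.e.\ positive eigenfunction. No other
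positive eigenvalue of $K_w$ has a nonnegative eigenfunction.
\end{lemma}

\begin{proof}
A nonnegative eigenfunction $v$ with positive eigenvalue satisfies $-\Delta v+m^2v\ge0$,
so $v>0$ a.e.\ by the weak Harnack inequality. Two such functions cannot be orthogonal. If
$v$ is a first eigenfunction, so is $|v|$. Then $v^+$ and $v^-$ lie in the first
eigenspace, and one of them must vanish.
\end{proof}

By the definition of $\chi$,
\begin{equation}\label{green}
\ib h\psi\,d\sigma=\io\nabla\chi\nabla\psi\,dx+Q\bar\psi\qquad\textrm{for all }\psi\in H^1(\Omega).
\end{equation}
Therefore, with $E_0=\frac12\|\nabla\chi\|_2^2$,
\begin{equation}\label{P}
P(\psi):=\ib h\psi\,d\sigma-\frac12\|\nabla\psi\|_2^2
=E_0+Q\bar\psi-\frac12\|\nabla(\psi-\chi)\|_2^2 .
\end{equation}
Problem (\ref{lin})-(\ref{bc}) is the Euler-Lagrange system of
\[
F(u,\phi)=\frac12\|u\|^2-\frac12\|qu\phi\|_2^2+P(\phi),
\]
which is concave in $\phi$. For $b\in L^3(\Omega)$ let
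\[
\mathcal{E}(b)=\sup_{\psi\in H^1(\Omega)}\Big\{P(\psi)-\frac12\|b\psi\|_2^2\Big\}\in[0,+\infty].
\]
This quantity is nonincreasing in $|b|$. By (\ref{P}), $\mathcal{E}(0)=E_0$ if $Q=0$, and
$\mathcal{E}(0)=+\infty$ otherwise.

\begin{lemma}\label{lax}
For $b\ne0$ the supremum is attained at a unique $\phi$, which is a smooth function of
$b\in L^3(\Omega)\setminus\{0\}$ and is characterized by
\begin{equation}\label{gauss}
\io\left(\nabla\phi\nabla\psi+b^2\phi\psi\right)dx=\ib h\psi\,d\sigma\qquad
\textrm{for all }\psi\in H^1(\Omega).
\end{equation}
Moreover
\begin{equation}\label{Ebound}
\frac{Q^2}{\|b\|_2^2}\le 2\mathcal{E}(b)=\|\nabla\phi\|_2^2+\|b\phi\|_2^2
=\ib h\phi\,d\sigma\le C\,\frac{1+\|b\|_3^2}{\|b\|_2^2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\|\psi-\bar\psi\|_6\le C\|\nabla\psi\|_2$, we have
\begin{equation}\label{mean}
|\bar\psi|\,\|b\|_2\le\|b\psi\|_2+C\|b\|_3\|\nabla\psi\|_2 .
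\end{equation}
So the bilinear form in (\ref{gauss}) is coercive. It depends smoothly on $b$, and the
first assertion follows from the Lax-Milgram Lemma. The identities in (\ref{Ebound}) come
from $\psi=\phi$, and the lower bound from maximizing over constants. Finally
(\ref{green}) and (\ref{mean}) give
$\ib h\phi\,d\sigma\le C(1+\|b\|_3)\|b\|_2^{-1}\mathcal{E}(b)^{1/2}$.
\end{proof}

For $u\in\Lambda$ we denote by $\phi_u$ the maximizer associated with $b=qu$. If $Q=0$ and
$u\in N$, we put $\phi_u=\chi$. The \emph{reduced} functionals are
\[
J(u)=\sup_\psi F(u,\psi)=\frac12\|u\|^2+E(u),\qquad J_g(u)=J(u)-\io G(x,u)\,dx,
\]
where $E(u)=\mathcal{E}(qu)$. They are finite on the open set
\[
\Dom=\Lambda\ \textrm{ if }Q\ne0,\qquad \Dom=H\ \textrm{ if }Q=0,
\]
and equal to $+\infty$ elsewhere. By (\ref{Ebound}), $J(u)$ is the energy of the pair
$(u,\phi_u)$:
\[
J(u)=\frac12\io\left(|\nabla u|^2+m^2u^2+q^2\phi_u^2u^2+|\nabla\phi_u|^2\right)dx .
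\]

\section{Behavior of $\phi_u$ and of the energy}

The first of the following estimates is due to \cite{DPS1}.

\begin{lemma}\label{phibound}
\begin{enumerate}
\item[(i)] If $Q=0$, then $\|\phi_u\|_\infty\le2\|\chi\|_\infty$ and
$\|\nabla\phi_u\|_2\le\|\nabla\chi\|_2$ for all $u\in H$.
\item[(ii)] If $Q\ne0$, then $\phi_u$ is bounded in $H^1(\Omega)\cap L^\infty(\Omega)$ on
each set $\{E\le M\}$.
\item[(iii)] In both cases $\|\nabla\phi_u\|_2\le\|\nabla\chi\|_2+C\|u\|\,\|qu\phi_u\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $u\in\Lambda$, and we write $\phi=\phi_u$.

(i) Test (\ref{gauss}) with $\psi=(\phi-\chi-\|\chi\|_\infty)^+$ and use (\ref{green}). As
$\phi\ge\psi$ where $\psi>0$, we get $\|\nabla\psi\|_2^2+\|qu\psi\|_2^2\le0$, that is,
$\psi=0$. The lower bound is symmetric. The gradient estimate follows from $E(u)\le E_0$.

(ii) By (\ref{Ebound}) and (\ref{green}), $\|\nabla\phi\|_2$ and $Q\bar\phi$ are bounded.
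Let $z\ge0$ solve $-\Delta z+z=|\phi|$, $\partial z/\partial\mathbf{n}=|h|$. Since
$|h|\in H^{1/2}(\partial\Omega)$, $z$ is bounded in $H^2(\Omega)\subset L^\infty(\Omega)$.
For $\psi=(\phi-z)^+$,
\[
\|\nabla\psi\|_2^2+\|\psi\|_2^2
=\ib(h-|h|)\psi\,d\sigma+\io\left(\phi-|\phi|-q^2u^2\phi\right)\psi\,dx\le0 .
\]
Thus $\phi\le z$, and likewise $-\phi\le z$.

(iii) Test (\ref{gauss}) with $\phi-\bar\phi$, and use (\ref{green}) and
$\|qu(\phi-\bar\phi)\|_2\le C\|u\|\,\|\nabla\phi\|_2$.
\end{proof}

The next statement covers both problems: $g$ either satisfies (g1)--(g3) or is zero, in
which case $s>2$ is arbitrary.

\begin{proposition}\label{PS}
The functional $J_g$ is $C^1$ on $\Dom$, and $(u,\phi_u)$ solves
(\ref{nonlin})-(\ref{bc}) whenever $u$ is a critical point. Every Palais-Smale sequence has
a subsequence converging in $\Dom$. If $u_i$ are critical points with
$J_g(u_i)\to+\infty$, then $\|u_i\|\to+\infty$.
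\end{proposition}

\begin{proof}
By Lemma \ref{lax}, $E$ is smooth on $\Lambda$, with
\begin{equation}\label{Eprime}
\langle E'(u),v\rangle=-\io q^2\phi_u^2uv\,dx .
\end{equation}
If $Q=0$, then $E_0-\frac12\|qv\chi\|_2^2\le E(v)\le E_0$ for all $v$. Hence $E$ is
differentiable at the points of $N$, with zero derivative, and (\ref{Eprime}) holds on $H$.

Let $u_n\rightharpoonup u$, with $u_n,u\in\Dom$. Then $qu_n\to qu$ in $L^3(\Omega)$, and so
$q^2\phi_{u_n}^2u_n\to q^2\phi_u^2u$ in $L^{6/5}(\Omega)$. This follows from Lemma
\ref{lax} if $u\in\Lambda$, and from Lemma \ref{phibound}(i) if $u\in N$. Thus $J_g$ is
$C^1$, and its gradient is the identity plus a map which is sequentially weak-to-strong
continuous on $\Dom$. By (\ref{gauss}) and (\ref{Eprime}), critical points give solutions.

Since $sG\le tg+C$, we have
\begin{equation}\label{AR}
sJ_g(u)-\langle J_g'(u),u\rangle\ge\Big(\frac s2-1\Big)\|u\|^2+sE(u)-C .
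\end{equation}
So $\|u_n\|$ and $E(u_n)$ are bounded along a Palais-Smale sequence. By (\ref{Ebound}) its
weak limit points lie in $\Dom$, and the form of the gradient makes the convergence strong.

At a critical point $\|qu\phi_u\|_2^2=\|u\|^2-\io g(x,u)u\,dx$. By Lemma
\ref{phibound}(iii) and (\ref{Ebound}), a bound on $\|u\|$ then gives a bound on $J_g(u)$.
\end{proof}

\begin{remark}\label{cut}
For $M>0$ let $\Theta_M$ be smooth, with $0\le\Theta_M'\le1$, $\Theta_M(t)=t$ for $t\le M$,
and $\Theta_M$ constant on $[M+1,+\infty]$. If $Q\ne0$, then $J_g(u)\to+\infty$ as $u$
approaches a point of $N$, by (\ref{Ebound}). Hence $\Theta_M\circ J_g\in C^1(H)$, and below
the level $M$ it has the same sublevels and Palais-Smale sequences as $J_g$. We may
therefore apply the Deformation Lemma to $J_g$ at every finite level.
\end{remark}

We shall use two standard consequences of that lemma (see \cite{Cl,Rab}).
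\begin{description}
\item[(MM)] Let $D$ be a compact metric space, $D_0\subset D$ closed and
$\beta_0\in C(D_0,H)$. Let $d=\inf_\beta\sup_DJ_g\circ\beta$, where $\beta\in C(D,H)$
ranges over the extensions of $\beta_0$. If $\sup_{D_0}J_g\circ\beta_0<d<+\infty$, then $d$
is a critical value.
\item[(LS)] Let $d_k=\inf_S\sup_SJ$, where $S\subset H\setminus\{0\}$ ranges over the compact
symmetric sets of Krasnoselskii genus at least $k$. If
$-\infty<d_k=\dots=d_{k+l}<J(0)$, the critical set at level $d_k$ has genus at least $l+1$.
\end{description}

Near the origin we compare $J$ with the quadratic forms
\[
A_c(u)=\|u\|^2-\io q^2(\chi+c)^2u^2\,dx,\qquad c\in\R .
\]

\begin{lemma}\label{two}
For all $u\in H$ and $c\in\R$,
\begin{equation}\label{lower}
J(u)\ge E_0+Qc+\frac12A_c(u).
\end{equation}
If $\io q^2(\chi+c)u^2\,dx=Q$, then, with $C$ independent of $h$, $c$ and $u$,
\begin{equation}\label{upper}
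J(u)\le E_0+Qc+\frac12A_c(u)+C\|\chi+c\|_\infty^2\|u\|^4 .
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side of (\ref{lower}) is $F(u,\chi+c)$. Under the additional assumption,
(\ref{P}) gives, for every $\psi$,
\begin{align*}
F(u,\chi+c+\psi)-F(u,\chi+c)
&\le-\io q^2(\chi+c)u^2(\psi-\bar\psi)\,dx-\frac12\|\nabla\psi\|_2^2\\
&\le C\|\chi+c\|_\infty\|u\|^2\|\nabla\psi\|_2-\frac12\|\nabla\psi\|_2^2 ,
\end{align*}
and (\ref{upper}) follows.
\end{proof}

For $Q=0$, the assumption in (\ref{upper}) says that $c$ maximizes $A_c(u)$. We now build a
large set on which this maximum is negative. The difficulty is that the negative subspaces
of $A_c$ move with $c$.

\begin{lemma}\label{cone}
Let $Q=0$ and $\nu_k(h)>1$. There are a bounded symmetric open neighbourhood $U$ of $0$ in
$\R^k$ and an odd map $\gamma\in C(\bar U,H)$ such that
\[
\max_{y\in\partial U}J(\varepsilon\gamma(y))\le E_0-\delta\varepsilon^2
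\]
for some $\delta>0$ and all small $\varepsilon>0$.
\end{lemma}

\begin{proof}
Call a $k$-dimensional subspace \emph{$c$-negative} if $A_c$ is negative definite on it. By
assumption such subspaces exist for every $c$.

For fixed $c$ they form a path-connected set. Indeed, let $\Pi$ be the orthogonal projection
onto the finite-dimensional negative spectral subspace $H^-$ of $A_c$. For $\tau\in[0,1]$ we
have $A_c(\Pi u+\tau(u-\Pi u))\le A_c(u)$. This deforms any $c$-negative subspace, through
$c$-negative subspaces, into a subspace of $H^-$, and the Grassmannian of $k$-planes in $H^-$
is connected.

Fix $L>\|\chi\|_\infty$. By compactness there are $-L=c_0<\dots<c_l=L$ and subspaces
$V_1,\dots,V_l$ such that $V_j$ is $c$-negative for all $c\in[c_{j-1},c_j]$. Joining $V_j$ to
$V_{j+1}$ at $c=c_j$, we obtain a continuous path $(c(\tau),V(\tau))$, $\tau\in[1,2]$, such
that $c(1)=-L$, $c(2)=L$ and $V(\tau)$ is $c(\tau)$-negative. Choose isomorphisms
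$R(\tau):\R^k\to V(\tau)$ depending continuously on $\tau$, and extend $c$ and $R$ as
constants to $[0,1]$. For $|y|\le2$ put
\[
\gamma(y)=R(|y|)y,\qquad f(y)=\io q^2\big(\chi+c(|y|)\big)\gamma(y)^2\,dx .
\]
For $y\ne0$ we have $A_{c(|y|)}(\gamma(y))<0$, and in particular $q\gamma(y)\ne0$. Thus the
even function $f$ is negative for $0<|y|\le1$ and positive for $|y|=2$. The set
$U=\{0\}\cup\{|y|<2:f(y)<0\}$ is open and symmetric. On the compact set $\partial U$ we have
$f=0$ and $A_{c(|y|)}(\gamma(y))<0$. It remains to apply (\ref{upper}) to
$u=\varepsilon\gamma(y)$ and $c=c(|y|)$.
\end{proof}

\section{Proof of Theorem \ref{thlin}}

A nontrivial solution $(u,\phi)$ satisfies $\|u\|^2=\|qu\phi\|_2^2$. Hence $u\in\Lambda$,
$\phi=\phi_u$, and $u$ is a critical point of $J$. Since $J\ge0$, the levels $d_k$ in (LS) are
nonnegative.

\subsection{Existence of nontrivial solutions}\label{ex}

Let $Q\ne0$, so that $J(0)=+\infty$. Let $V_k$ be spanned by the first $k$ orthonormal
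eigenfunctions $e_1,\dots,e_k$ of $K_{q^2}$. The unit sphere of $V_k$ lies in $\Lambda$, so
$d_k$ is finite and is a critical value. Every set of genus at least $k$ meets
$V_{k-1}^\perp$, where (\ref{Ebound}) gives
\[
J(u)\ge\frac12\|u\|^2+\frac{Q^2}{2\sigma_k(q^2)\|u\|^2}\ge|Q|\,\sigma_k(q^2)^{-1/2}.
\]
Therefore $d_k\to+\infty$, and a) follows from Proposition \ref{PS}.

Let $Q=0$ and $\nu_k(h)>1$. By the Borsuk-Ulam Theorem, the set
$\varepsilon\gamma(\partial U)$ of Lemma \ref{cone} has genus at least $k$. So
$d_1\le\dots\le d_k<E_0=J(0)$, and (LS) yields $k$ pairs of nonzero critical points.

For $Q=0$ every solution satisfies, by (\ref{gauss}) and (\ref{green}),
\[
\|u\|^2=\|qu\phi\|_2^2=\io\nabla\chi\nabla\phi\,dx-\|\nabla\phi\|_2^2\le\frac14\|\nabla\chi\|_2^2 .
\]
As $E\le E_0$, the Palais-Smale condition gives the compactness stated in b).

\subsection{The \emph{only if} part}

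Let $Q=0$ and let $(u,\phi)$ be a nontrivial solution. We apply the identity of
\cite[Section 4.2]{DPS1} around each trivial solution. Fix $c\in\R$ and let $\psi=\phi-\chi-c$.
By (\ref{gauss}) and (\ref{green}), $\io q^2u^2\phi\psi\,dx=-\|\nabla\psi\|_2^2$. Hence
\[
A_c(u)=\io q^2u^2\left(\phi^2-(\phi-\psi)^2\right)dx=-2\|\nabla\psi\|_2^2-\|qu\psi\|_2^2 .
\]
If $\psi$ were constant, then $q^2u^2\phi=\Delta\phi=0$, and so $u=0$. Thus $A_c(u)<0$ for
every $c$, which implies $\nu_1(h)>1$.

\subsection{The positive solution}\label{pos}

If $Q\neq0$ or $\nu_1(h)>1$, then $d_1=\inf J$ is attained at some $u\ne0$. Since
$J(|u|)=J(u)$, we may take $u\ge0$.

Now let $(u,\phi)$ be any nontrivial solution with $u\ge0$. Then $K_{q^2\phi^2}u=u$, so Lemma
\ref{first} shows that $u>0$ a.e.\ and that $\sigma_1(q^2\phi^2)=1$ is simple. Consequently,
for every $v\in H$,
\[
J(v)\ge F(v,\phi)\ge P(\phi)=F(u,\phi)=J(u).
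\]
Suppose $J(v)=J(u)$. Equality in the second inequality gives $v=\tau u$. Equality in the first
says that $\phi$ solves (\ref{gauss}) for $b=qv$, as well as for $b=qu$. Hence
$(\tau^2-1)q^2u^2\phi=0$, and $\tau=\pm1$. So $\pm u$ are the only minimizers of $J$, and this
determines $u$. (Compare the uniqueness theorem of Brezis and Oswald \cite{BO}.) Theorem
\ref{thlin} is proved.

\subsection{Proof of Corollary \ref{ray}}

Here $\chi$ is harmonic and not constant, so its level sets have measure zero and
$q(\chi+c)\ne0$ for all $c$. Hence $\nu_k(h)>0$, and the minimum in the statement is
positive. As $\nu_k(th)=t^2\nu_k(h)$, only the limit of $k\,\nu_k(h)^{3/2}$ remains to be found.

The upper bound is immediate from (\ref{weyl}). Given $\varepsilon>0$, take a finite
$\varepsilon$-net $\{c_j\}$ in $[-\|\chi\|_\infty,\|\chi\|_\infty]$. By monotonicity,
\[
\nu_k(h)\ge\min_j\sigma_k\Big(q^2\big((|\chi+c_j|-\varepsilon)^+\big)^2\Big).
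\]
We apply (\ref{weyl}) to these finitely many weights, and then let $\varepsilon\to0$.

\section{Proof of Theorem \ref{thfreq}}

In this section $Q\ne0$, so every solution has $u\in\Lambda$. We use
\[
J^\omega(u)=\sup_\psi F^\omega(u,\psi),\qquad
F^\omega(u,\psi)=\frac12\|u\|^2-\frac12\|(q\psi-\omega)u\|_2^2+P(\psi).
\]
For $u\in\Lambda$ the maximizer, still denoted by $\phi_u$, solves (\ref{gauss}) with $b=qu$
and the extra term $\omega\io qu^2\psi\,dx$ on the right. It is a smooth function of
$(qu,u)\in L^3(\Omega)^2$. As in Proposition \ref{PS}, $J^\omega$ is $C^1$ on $\Lambda$, with
\[
\langle (J^\omega)'(u),v\rangle=(u,v)-\io(q\phi_u-\omega)^2uv\,dx ,
\]
and its gradient is the identity plus a sequentially weak-to-strong continuous map. Using
Young's inequality and maximizing $F^\omega(u,\psi+c)$ over $c\in\R$, we get
\begin{equation}\label{lowom}
J^\omega(u)\ge\frac12\|u\|^2-\frac{1+\varepsilon}2\|(q\psi-\omega)u\|_2^2
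+\frac{\varepsilon}{2(1+\varepsilon)}\,\frac{Q^2}{\|qu\|_2^2}+P(\psi)
\end{equation}
for all $\psi\in H^1(\Omega)$ and $\varepsilon>0$. So Remark \ref{cut} applies, and bounded
Palais-Smale sequences have subsequences converging in $\Lambda$.

The closure of $\{q\psi:\psi\in H^1(\Omega)\}$ in $L^3(\Omega)$ contains $qf$ for every bounded
$f$, hence it contains $\omega\mathbf{1}_{\Omega\setminus Z}$. Thus there are
$\psi_j\in H^1(\Omega)$ with
\begin{equation}\label{dens}
(q\psi_j-\omega)^2\to\omega^2\mathbf{1}_Z\quad\textrm{in }L^{3/2}(\Omega).
\end{equation}

\subsection{The positive solution}

If $\omega^2\sigma_1(\mathbf{1}_Z)<1$, then $\sigma_1((q\psi_j-\omega)^2)<1$ for large $j$. By
(\ref{lowom}) with $\varepsilon$ small, $J^\omega$ is coercive and bounded from below. So it
has a minimizer, which can be taken nonnegative.

Conversely, let $(u,\phi)$ be a solution with $u\ge0$, and let $w=(q\phi-\omega)^2$. Lemma
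\ref{first} gives $\sigma_1(w)=1$. We have $w\ge\omega^2\mathbf{1}_Z$, and the two weights
differ because $\io q(q\phi-\omega)u^2\,dx=Q\ne0$. Since first eigenfunctions are positive,
$\omega^2\sigma_1(\mathbf{1}_Z)<1$. The argument of Subsection \ref{pos}, applied to
$F^\omega$, ends with $(\tau^2-1)q(q\phi-\omega)u^2=0$ and proves uniqueness.

\subsection{Infinitely many solutions}

For general $\omega$, compactness may fail in the directions of $N$, so we first eliminate
them. Let
\[
\mathcal{B}(u,v)=(u,v)-\omega^2\int_Zuv\,dx=(Tu,v).
\]
For $u\in\Lambda$ and $z\in N$ we have $\phi_{u+z}=\phi_u$, and
\begin{equation}\label{shift}
\langle(J^\omega)'(u),z\rangle=\mathcal{B}(u,z),\qquad
(J^\omega)'(u+z)=(J^\omega)'(u)+\mathcal{B}(z,\cdot).
\end{equation}
The operator $T$ is the identity plus a compact operator, so $TN$ is closed and has infinite
codimension. Let $Y_1=(TN)^\perp$. The space $Y_1\cap N$ is the null space of $\mathcal{B}$
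restricted to $N$, so it has finite dimension. Its orthogonal complement $Y$ in $Y_1$ has
infinite dimension, and $Y\cap N=\{0\}$.

\emph{Step 1. A critical value of $J^\omega|_Y$ is a critical value of $J^\omega$.}
Let $u$ be critical for the restriction. By (\ref{shift}), $(J^\omega)'(u)$ also vanishes on
$N$, hence on $Y_1$. So it equals $\mathcal{B}(z,\cdot)$ for some $z\in N$, and $u-z$ is a
critical point of $J^\omega$. The identity
\begin{equation}\label{level}
J^\omega(v)-\frac12\langle(J^\omega)'(v),v\rangle=P(\phi_v)
\end{equation}
shows that $u$ and $u-z$ have the same level.

\emph{Step 2. $J^\omega|_Y$ satisfies the Cerami condition at all high levels.}
Let $u_n\in Y$, $J^\omega(u_n)\to d$ and $(1+\|u_n\|)\|(J^\omega|_Y)'(u_n)\|\to0$. Bounded
sequences are precompact as before. We assume $\|u_n\|\to\infty$ and bound $d$ from above. Put
$\phi_n=\phi_{u_n}$ and $v_n=u_n/\|u_n\|$. We may assume $v_n\rightharpoonup v\in Y$.

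Dividing $J^\omega(u_n)\ge F^\omega(u_n,\psi_j)$ by $\|u_n\|^2$ gives
$\|(q\psi_j-\omega)v\|_2\ge1$. By (\ref{dens}), $\omega^2\int_Zv^2\,dx\ge1$. In particular
$v\ne0$, so $qv\ne0$. On the other hand, $\langle(J^\omega)'(u_n),u_n\rangle\to0$ gives
$\|(q\phi_n-\omega)v_n\|_2\to1$. Therefore
\[
f_n:=(q\phi_n-\omega)v_n\mathbf{1}_{\Omega\setminus Z}\to0\quad\textrm{in }L^2(\Omega).
\]
From (\ref{mean}) with $b=qv_n$, and from (\ref{green}), we get for large $n$
\[
|\bar\phi_n|\le C\,\frac{1+\|\nabla\phi_n\|_2}{\|qv\|_2},\qquad
P(\phi_n)\le C\,\frac{1+\|\nabla\phi_n\|_2}{\|qv\|_2}-\frac12\|\nabla\phi_n\|_2^2,
\]
with $C$ independent of the sequence. By (\ref{level}), $P(\phi_n)\to d$. Hence $\{\phi_n\}$ is
bounded in $H^1(\Omega)$, and $d\le C\|qv\|_2^{-2}$.

It follows that $(q\phi_n-\omega)f_n\to0$ in $L^{6/5}(\Omega)$. For $y\in Y$,
\[
\mathcal{B}(v_n,y)-\io(q\phi_n-\omega)f_ny\,dx=\frac{\langle(J^\omega)'(u_n),y\rangle}{\|u_n\|}\to0 .
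\]
So $v$ lies in the null space of $\mathcal{B}$ restricted to $Y$, and
$\|v\|^2=\omega^2\int_Zv^2\,dx\ge1$. This null space has finite dimension and meets $N$ only at
$0$. Thus $\|qv\|_2$ has a fixed positive lower bound, and $d$ has a fixed upper bound.

\emph{Step 3.} Define $d_k$ as in (LS), for $J^\omega|_Y$. These levels are less than $+\infty$,
because $Y\setminus\{0\}\subset\Lambda$. A set of genus at least $k$ contains a point with
$\omega^2\|u\|_2^2+\|qu\|_2^2\le\sigma_k(q^2+\omega^2)\|u\|^2$. So (\ref{lowom}), with $\psi=0$
and $\varepsilon=1$, gives
\[
d_k\ge\frac{|Q|}2\,\sigma_k(q^2+\omega^2)^{-1/2}
\]
for large $k$, and $d_k\to+\infty$. The Deformation Lemma holds under the Cerami condition
\cite{BBF}. By Steps 1 and 2, $d_k$ is a critical value of $J^\omega$ for all large $k$.

Finally, a solution satisfies $\|(q\phi-\omega)u\|_2=\|u\|$. Testing the second equation with
$\phi-\bar\phi$ and then with $\phi$, we bound $\|\nabla\phi\|_2$ and $\ib h\phi\,d\sigma$ in
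terms of $\|u\|$. Since $J^\omega(u)=P(\phi)$, the norms of our solutions tend to infinity.

\section{Proof of Theorem \ref{main}}

Assumptions (g1)--(g3) give, for suitable $a_1,a_2>0$,
\begin{equation}\label{G}
\io|G(x,u)|\,dx=o(\|u\|^2)\ \textrm{ as }u\to0,\qquad G(x,t)\ge a_1|t|^s-a_2 .
\end{equation}
We shall use Borsuk's homotopy extension theorem in the following form. A null-homotopic map
from a closed subset of a compact metric space into an open set $O\subset H$ extends
continuously to the whole space, with values in $O$.

Parts a) and b) rest on one intersection property.

\begin{lemma}\label{link}
Let $V\subset H$ have dimension $k\ge1$, let $X=V^\perp$, and let $U$ be a bounded symmetric
open neighbourhood of $0$ in $\R^k$. Let $\beta\in C(\bar U\times[0,1],H)$ be such that
\begin{enumerate}
\item[(i)] $\beta(\cdot,0)$ is odd on $\partial U$ and maps $\bar U$ into $B_\rho$;
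\item[(ii)] $\beta(\partial U\times[0,1])$ and $\beta(\bar U\times\{1\})$ do not meet
$X\cap\bar B_\rho$.
\end{enumerate}
Then the image of $\beta$ meets $X\cap\partial B_\rho$.
\end{lemma}

\begin{proof}
Suppose not. Let $\Pi$ be the orthogonal projection onto $V$, and let
$O=\{(y,\tau)\in U\times[0,1]:\|\beta(y,\tau)\|<\rho\}$, with slices $O_\tau$. Then $\Pi\beta$
has no zero on the boundary of $O$ relative to $\R^k\times[0,1]$. So
$\deg(\Pi\beta(\cdot,\tau),O_\tau,0)$ does not depend on $\tau$. By Borsuk's theorem it is odd
for $\tau=0$, whereas by (ii) it vanishes for $\tau=1$.
\end{proof}

\subsection{Proof of (a)}

The geometry is that of linking over cones \cite{DL}, and the treatment of the low sublevels
follows Wang \cite{Wa}. Let $I=J_g-E_0$, so that $I(0)=0$. We look for a nonzero critical value
of $I$.

Let $k\ge0$ be the number of indices $j$ with $\nu_j(h)>1$. Then $\nu_{k+1}(h)<1$, so some $A_c$
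is coercive on a closed subspace $X$ of codimension $k$. By (\ref{lower}) and (\ref{G}), there
are $\alpha,\rho>0$ with
\[
I(u)\ge\alpha\|u\|^2\qquad\textrm{on }X\cap\bar B_\rho .
\]
Since $E\le E_0$, (\ref{G}) also shows that $I(\tau u)\to-\infty$ as $\tau\to+\infty$, uniformly
on compact subsets of $H\setminus\{0\}$. If $k=0$, the Mountain Pass Theorem concludes the proof.

Let $k\ge1$, and assume that $I$ has no negative critical value. By Lemma \ref{cone} and
(\ref{G}), for small $\varepsilon$ the odd map $\gamma_0=\varepsilon\gamma$ satisfies
\[
\gamma_0(\bar U)\subset B_\rho\cap\{I<\alpha\rho^2\},\qquad\gamma_0(\partial U)\subset\{I<0\}.
\]
We claim that $\gamma_0|_{\partial U}$ is null-homotopic in $\{I<0\}$. By (\ref{AR}) there is
$L>0$ such that $\langle I'(u),u\rangle<0$ on $\{I\le-L\}$. So this sublevel is invariant under
$u\mapsto\tau u$, $\tau\ge1$. The Deformation Lemma moves $\gamma_0|_{\partial U}$, within
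$\{I<0\}$, to a map $\gamma'$ with values in $\{I\le-L\}$. Since $H\setminus\{0\}$ is
contractible, $\gamma'$ is null-homotopic within a compact set $S\subset H\setminus\{0\}$. For
large $\tau$ we have $\tau S\subset\{I<0\}$, and $\gamma'$ is homotopic to $\tau\gamma'$ in
$\{I\le-L\}$. This proves the claim.

Hence $\gamma_0|_{\partial U}$ has a continuous extension $\gamma_1:\bar U\to\{I<0\}$. We apply
(MM) with $D=\bar U\times[0,1]$, $D_0=(\partial U\times[0,1])\cup(\bar U\times\{0,1\})$ and
$\beta_0=(1-\tau)\gamma_0+\tau\gamma_1$. We have $\max_{D_0}I\circ\beta_0<\alpha\rho^2$, while by
Lemma \ref{link} every extension of $\beta_0$ meets $X\cap\partial B_\rho$. So $I$ has a critical
value not smaller than $\alpha\rho^2$.

\subsection{Proof of (b)}

Let $\{h_j\}$ be bounded in $H^{1/2}(\partial\Omega)$, with fluxes $0\ne Q_j\to0$. It suffices to
show that the number of solutions tends to infinity along a subsequence. By the symmetry
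$(h,\phi)\mapsto(-h,-\phi)$ we may assume $Q_j>0$. Since $\{\chi_j\}$ is bounded in
$H^2(\Omega)$, we may also assume $\chi_j\to\chi_*$ uniformly. We drop the index $j$ from $Q$,
$\chi$, $E_0$, $A_c$ and $J_g$.

\emph{Claim. For every $L>\|\chi_*\|_\infty$ there is $L'>L$ such that, for large $j$, $J_g$ has a
critical value in $[E_0+LQ,E_0+L'Q]$.}

Applying this again with $L'+1$ in place of $L$, and so on, we obtain any prescribed number of
critical values. So we only have to prove the claim.

For $c>L$, each $\sigma_i(q^2(\chi_*+c)^2)$ is a strictly increasing and unbounded function of
$c$. So there are $c_1>L$ and $k\ge1$ such that $w=q^2(\chi_*+c_1)^2$ satisfies
$\sigma_k(w)>1>\sigma_{k+1}(w)$. Let $V\subset W$ be spanned by the first $k$ and the first $k+1$
eigenfunctions of $K_w$, and let $X=V^\perp$. Fix $c_2>c_1$ close to $c_1$. For large $j$, we have
$A_{c_1}\le0$ on $V$, and $A_{c_2}$ is coercive on $X$ uniformly in $j$. By (\ref{lower}) and
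(\ref{G}), there are $\alpha,\rho>0$, independent of $j$, with
\begin{equation}\label{onX}
J_g(u)\ge E_0+c_2Q+\alpha\|u\|^2\qquad\textrm{on }X\cap\bar B_\rho .
\end{equation}

The form $\io q^2(\chi+c_1)u^2\,dx$ is positive definite on $W$, uniformly for large $j$. The
ellipsoid on which it equals $Q$ is cut by $V$ into two halves. Let $S$ be one closed half. It is
the image of a map $\gamma_0$, defined on the closed unit ball $\bar U$ of $\R^k$, which is odd on
$\partial U$ and sends $\partial U$ onto $S\cap V$. On $S$ we have $\|u\|^2\le CQ$. Hence
(\ref{upper}) and (\ref{G}) give, with $L'>c_2$ independent of $j$,
\[
\max_SJ_g\le E_0+L'Q,\qquad\max_{S\cap V}J_g\le E_0+c_1Q+o(Q).
\]
Take $j$ so large that $S\subset B_\rho$, $L'Q<\alpha\rho^2$ and $\max_{S\cap V}J_g<E_0+c_2Q$.

Suppose that $[E_0+c_2Q,E_0+L'Q]$ contains no critical value. Then there is a homotopy $\beta$,
starting at $\gamma_0$, along which $J_g$ does not increase and which ends in
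$\{J_g<E_0+c_2Q\}$. By (\ref{onX}), $\beta$ satisfies the assumptions of Lemma \ref{link} and does
not meet $X\cap\partial B_\rho$. This contradiction proves the claim.

\subsection{Proof of (c)}

Our annuli will have energy $O(k^{2/3})$ on the inner boundary, and we need a higher barrier which
they must cross. When $p$ is close to $6$, the usual estimate on a linear subspace of codimension
$k-1$ is too weak. We replace the subspace with the zero set of a nonlinear odd map. The
construction adapts the thresholding technique of the theory of nonlinear widths \cite{DKLT}.

\begin{lemma}\label{width}
Let $2<r<6$ and $\theta=\frac12-\frac1r$. For every $k$ there is an odd map
$T_k\in C(H,\R^{k-1})$ such that, with $C$ independent of $k$,
\[
T_k(u)=0\quad\Longrightarrow\quad\|u\|_r\le Ck^{-\theta}\|u\| .
\]
\end{lemma}

\begin{proof}
Let $n\ge0$. For $a\in\R^l$, let $a^*$ be the $(n+1)$-th largest of the numbers $|a_i|$, with
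$a^*=0$ if $l\le n$. Put
\[
a_i'=\operatorname{sgn}(a_i)\,(|a_i|-a^*)^+,\qquad
S_n(a)=\Big(\sum_{i=1}^l i^{\,\mu}a_i'\Big)_{\mu=0,\dots,n-1}\in\R^n .
\]
The map $S_n$ is odd and continuous. At most $n$ of the $a_i'$ are nonzero. So, by the Vandermonde
determinant, $S_n(a)=0$ forces $a'=0$, and hence
\begin{equation}\label{flat}
(n+1)\max_ia_i^2\le\sum_ia_i^2 .
\end{equation}

Extend $u\in H$ by zero to a fixed cube containing $\Omega$. Let $M_ju$ be obtained by averaging $u$
on each of the $8^j$ dyadic subcubes of generation $j$. Let $f_0=M_0u$ and $f_j=M_ju-M_{j-1}u$. Then
$u=\sum_jf_j$ in $L^2$, and $\|f_j\|_2\le C2^{-j}\|u\|$ by the Poincar\'e inequality. Put
\[
\delta=1-3\theta>0,\qquad n_j=\left\lceil(1-2^{-\delta})2^{-\delta j}k\right\rceil-1,
\]
so that $\sum_jn_j\le k-1$. We define $T_k(u)$ by applying $S_{n_j}$, for each $j$, to the vector of
the $8^j$ values of $f_j$, and filling the remaining coordinates with zeros.

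If $T_k(u)=0$, then (\ref{flat}) gives $\|f_j\|_\infty^2\le C8^j(n_j+1)^{-1}\|f_j\|_2^2$ for all $j$.
Thus
\[
\|f_j\|_r\le\|f_j\|_\infty^{2\theta}\|f_j\|_2^{1-2\theta}
\le C2^{-\delta j}(n_j+1)^{-\theta}\|u\|\le C2^{-\delta(1-\theta)j}k^{-\theta}\|u\| ,
\]
and we sum over $j$.
\end{proof}

Let $V_k=\operatorname{span}\{e_1,\dots,e_k\}$ be as in Subsection \ref{ex}. By (\ref{weyl}),
$\|u\|^2\le Ck^{2/3}\|qu\|_2^2$ on $V_k$. By (\ref{Ebound}), $E\le Ck^{2/3}$ on
$\mathcal{A}_k=V_k\setminus B_1$. Hence $J_g\to-\infty$ at infinity in $V_k$, and
\begin{equation}\label{inner}
J_g\le Ck^{2/3}\qquad\textrm{on }V_k\cap\partial B_1 .
\end{equation}
Let $\Gamma_k$ be the set of odd maps $\gamma\in C(\mathcal{A}_k,H)$ which equal the identity on
$V_k\cap\partial B_1$ and outside a bounded set. Let
\[
b_k=\inf_{\gamma\in\Gamma_k}\sup_{\mathcal{A}_k}J_g\circ\gamma<+\infty .
\]

\begin{lemma}\label{growth}
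We have $b_k/k\to+\infty$.
\end{lemma}

\begin{proof}
Fix $L>1$ and $r\in(p,6)$. Extend $\gamma\in\Gamma_k$ as the identity on $V_k\cap B_1$. The set
$\{y\in V_k:\|\gamma(y)\|^2<Lk\}$ is a bounded symmetric open neighbourhood of $0$. By the
Borsuk-Ulam Theorem, $T_k\circ\gamma$ vanishes at a point $y$ of its boundary, and
$y\in\mathcal{A}_k$. So $u=\gamma(y)$ satisfies $\|u\|^2=Lk$ and $\|u\|_r^r\le CL^{r/2}k$. Since
$G(x,t)\le\varepsilon|t|^r+C_\varepsilon$, a choice of $\varepsilon$ independent of $k$ gives
\[
J_g(u)\ge\frac12Lk-\varepsilon CL^{r/2}k-C_\varepsilon|\Omega|\ge\frac14Lk-C_\varepsilon|\Omega| .
\]
As $L$ is arbitrary, the lemma follows.
\end{proof}

We conclude with the half-space argument of perturbation theory \cite{BB,St,Rab}. By assumption
there is $M$ such that $|J_g(u)-J_g(-u)|\le M$ on $\Dom$. By Lemma \ref{growth} and (\ref{inner}),
there are infinitely many $k$ with
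\[
b_{k+1}>b_k+M+1,\qquad b_k>0,\qquad b_k>\max_{V_{k+1}\cap\partial B_1}J_g .
\]
Fix such a $k$, and $\gamma\in\Gamma_k$ with $\sup J_g\circ\gamma\le b_k+1$. Choose $R>1$ such that
$\gamma$ is the identity outside $B_R$ and $J_g\le0$ on $V_{k+1}\setminus B_R$. Let
\[
D=\{u\in V_{k+1}:1\le\|u\|\le R,\ (u,e_{k+1})\ge0\},
\]
and let $D_0$ be its boundary in $V_{k+1}$. Define $\beta_0=\gamma$ on $D\cap V_k$, and
$\beta_0=\mathrm{id}$ on the two hemispheres. Then $J_g\circ\beta_0\le b_k+1$.

The set $\Dom$ is open and contractible, since it is either $H$ or
$N\times(N^\perp\setminus\{0\})$ with $\dim N^\perp=\infty$. So $\beta_0$ extends to $D$ with values
in $\Dom$, and the level $d$ in (MM) is finite. Any extension $\beta$ of $\beta_0$, continued by
oddness and as the identity outside $B_R$, belongs to $\Gamma_{k+1}$. Therefore
$d\ge b_{k+1}-M>b_k+1$, and $d$ is a critical value. We have found an unbounded sequence of critical
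values, and Proposition \ref{PS} gives c).

\subsection{Proof of (d)}

For $Q=0$ it suffices to recall Lemma \ref{phibound}(i). Let $Q\ne0$. By Lemma \ref{phibound}(ii),
we need an unbounded sequence of critical points on which $E$ is bounded. We use Morse indices
together with (\ref{weyl}), as Bahri and Lions \cite{BL} and Tanaka \cite{Ta} did to estimate
critical levels. Here they serve to exclude concentration.

Let $\Theta=\Theta_M$ be as in Remark \ref{cut}, with $M$ to be chosen. Only the constants denoted by
$C_M$ may depend on $M$. Consider
\[
I(u)=\frac12\|u\|^2+\Theta(E(u))-\Theta(+\infty)-\io G(x,u)\,dx .
\]
By Lemma \ref{lax}, $\Theta\circ\mathcal{E}$ is smooth on all of $L^3(\Omega)$. So $I$ is even and
$C^2$ on $H$, $I(0)=0$, its gradient is the identity plus a compact map, and $I\to-\infty$ at infinity
in finite-dimensional subspaces. Also $pI(u)-\langle I'(u),u\rangle\ge(\frac p2-1)\|u\|^2-C_M$.

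Let $W_k$ be spanned by the first $k$ Dirichlet eigenfunctions of $-\Delta$. By the above, a sequence
$\{u_n\}$ on which $I$ is bounded from above is precompact in each of the following cases:
$I'(u_n)\to0$; $u_n\in W_k$ and $(I|_{W_k})'(u_n)\to0$; $u_n\in W_n$ and
$\|(I|_{W_n})'(u_n)\|\to0$. For a functional with these properties, \cite[Theorem B]{Ta} provides,
for every $k$, a critical point $u_k$ such that $I(u_k)\le\max_{W_k}I$ and $I''(u_k)$ is negative
semidefinite on a subspace of dimension $k$.

Let $\ell=3(p-2)/2$, so that $0<\ell<p$. On $W_k$ we have $\|u\|^2\le Ck^{2/3}\|u\|_p^2$. By (\ref{G})
with $s=p$, it follows that $\max_{W_k}I\le Ck^{p/\ell}$. By (g3), (\ref{G}) and (\ref{Eprime}),
\[
I(u_k)=I(u_k)-\frac12\langle I'(u_k),u_k\rangle\ge C^{-1}\|u_k\|_p^p-C_M .
\]
Hence
\begin{equation}\label{up}
\|u_k\|_p^\ell\le Ck+C_M .
\end{equation}

For $u\in\Lambda$, the definition of $E$ gives $E(u+v)\ge P(\phi_u)-\frac12\|q(u+v)\phi_u\|_2^2$, with
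equality at $v=0$. Thus $E''(u)[v,v]\ge-\|qv\phi_u\|_2^2$. So, for $v$ in the kernel of $E'(u_k)$,
\[
I''(u_k)[v,v]\ge\|v\|^2-\io w_kv^2\,dx,\qquad
w_k=\Theta'(E(u_k))\,q^2\phi_{u_k}^2+|\partial_tg(x,u_k)| .
\]
(If $E(u_k)>M+1$, this holds for all $v$, and the first term of $w_k$ is absent.) Consequently
$\sigma_{k-1}(w_k)\ge1$. By (\ref{weyl}) and Lemma \ref{phibound}(ii),
\[
k\le C_M+C\io|u_k|^\ell\,dx\le C_M+C\,\|u_k\|_p^\ell\,\big|\{|u_k|\ge1\}\big|^{1-\ell/p}.
\]
In particular $\|u_k\|\to\infty$. Comparing with (\ref{up}), we find $\delta>0$, independent of $M$,
such that $|\{|u_k|\ge1\}|\ge2\delta$ for all large $k$.

Since $q\ne0$ a.e., there is $\eta>0$ with $|\{|q|<\eta\}|\le\delta$. Then $|qu_k|\ge\eta$ on a set
$S_k$ of measure at least $\delta$. By monotonicity and (\ref{Ebound}),
\[
E(u_k)\le\mathcal{E}(\eta\mathbf{1}_{S_k})\le C\,\frac{1+\eta^2}{\eta^2\delta}=:M_0 ,
\]
and $M_0$ does not depend on $M$. Choose $M>M_0$. Then, for large $k$, $I-J_g$ is constant near $u_k$.
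So $u_k$ is a critical point of $J_g$ with $E(u_k)\le M_0$, as required.

\end{document}
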